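\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\tie}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Question}{Question}

\begin{document}

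\title[Unitary equivalence of Toeplitz operators]
{Unitary equivalence of Toeplitz operators: rational symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toeplitz operators on $H^2$ have been classified up to unitary equivalence for real
symbols and for many analytic symbols, but little is known in between. We classify the
nonnormal Toeplitz operators with rational symbols. As an application, we solve for all
rational symbols the problem of Guo and Zhu on complex symmetric Toeplitz operators:
such an operator is complex symmetric if and only if it is normal or unitarily
equivalent to a symmetric Toeplitz matrix. We also show that this criterion is false
for real analytic symbols.
\end{abstract}

\maketitle

\section{Introduction}

The question of when two Toeplitz operators are unitarily equivalent has been studied
since the 1960s. For real symbols it is answered by the multiplicity theory of Ismagilov
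\cite{Ismagilov} and Rosenblum \cite{Rosenblum}. Cowen \cite{Cowen82} showed that
composing a fixed symbol with two inner functions of the same degree produces unitarily
equivalent operators. He also proved a converse for a large class of analytic symbols,
building on the description of commutants in \cite{Thomson,Cowen78}. For rational
symbols there is a theory of similarity, under geometric hypotheses on the symbol
\cite{Clark}. To our knowledge, however, unitary equivalence has not been
characterized even for trigonometric polynomials.

One instance of this question has attracted particular attention. An operator is
\emph{complex symmetric} if it has a self-transpose matrix in some orthonormal basis
\cite{GP}, and Guo and Zhu \cite{GuoZhu} asked which Toeplitz operators have this
property. Ko and Lee \cite{KoLee} gave a criterion for symmetry with respect to a
specific family of conjugations. Noor \cite{Noor} observed that a continuous symbol of
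a complex symmetric Toeplitz operator cannot wind around any point. Certain special
classes of trigonometric polynomials are treated in \cite{BCZ,CLZ}. These results
suggest that a nonnormal Toeplitz operator might be complex symmetric only when it is
unitarily equivalent to a symmetric \emph{Toeplitz} matrix. We prove that this is true
for rational symbols (Theorem \ref{TheoremCS}) and false for real analytic ones
(Theorem \ref{TheoremEllipse}). We do not obtain a characterization that is valid for
all bounded symbols.

We first fix some notation. Let $\D$ be the open unit disk, $\T$ its boundary, and
$P_+$ the projection of $L^2(\T)$ onto the Hardy space $H^2$. The Szeg\H{o} kernels are
$k_a(z) = (1-\overline{a}z)^{-1}$. For $\phi \in L^\infty$ and $x \in H^2$ put
\begin{equation*}
  T_\phi x = P_+(\phi x), \qquad H_\phi x = (I-P_+)(\phi x).
\end{equation*}
We write $\cong$ for unitary equivalence and use the following facts.
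\begin{enumerate}
\item[(A)] $T_\phi$ is normal if and only if the essential range of $\phi$ lies on a
line \cite{BH}.
\item[(B)] If $\phi$ is nonconstant and $\lambda \in \C$, then $T_\phi-\lambda$ or its
adjoint is injective (Coburn's lemma \cite[Ch.~7]{Douglas}). In particular, $T_\phi$
has no nonzero reducing subspace of finite dimension.
\item[(C)] If $\chi \in L^\infty$ and $\Theta$ is inner of degree $n$, where
$1 \leq n \leq \infty$, then $T_{\chi\circ\Theta}$ is unitarily equivalent to the direct
sum of $n$ copies of $T_\chi$ \cite{Cowen82}.
\end{enumerate}

Let $\Rat$ denote the set of rational functions with no poles on $\T$. For a rational
function $\phi$ let $\phi^\#(z) = \overline{\phi(1/\overline{z})}$, so that
$T_\phi^* = T_{\phi^\#}$ when $\phi \in \Rat$. We call a nonconstant $\chi \in \Rat$
\emph{primitive} if it is not a rational function of a finite Blaschke product of degree
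at least two. Every nonconstant $\phi \in \Rat$ can be written as $\chi\circ B$ with
$\chi$ primitive: take a Blaschke product $B$ of the largest possible degree.

\begin{Theorem}\label{TheoremMain}
Let $\phi,\psi \in \Rat$ and suppose that $T_\phi$ is not normal. Then
$T_\phi \cong T_\psi$ if and only if there exist $\chi \in \Rat$ and finite Blaschke
products $B_1,B_2$ of equal degree such that
\begin{equation}\label{eq-Main}
  \phi = \chi\circ B_1, \qquad \psi = \chi\circ B_2 .
\end{equation}
More precisely, if $T_\phi \cong T_\psi$ and $\phi = \chi_1\circ B_1$,
$\psi = \chi_2\circ B_2$ with $\chi_1,\chi_2$ primitive, then $\deg B_1 = \deg B_2$ and
$\chi_1 = \chi_2\circ h$ for some automorphism $h$ of $\D$.
\end{Theorem}

Normal operators must be excluded. For example, any two real rational symbols with the
same range, each having just one local maximum on $\T$, give unitarily equivalent
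operators \cite{Rosenblum}.

Our starting point comes from the work of Garcia, Poore, and Ross \cite{GPR} on analytic
truncated Toeplitz operators. The eigenvectors of those operators are, up to a
conjugation, Szeg\H{o} kernels. A unitary equivalence therefore has to match kernels
with kernels, and the problem turns into one about points of $\D$ modulo automorphisms.
The operators considered here may have no eigenvectors at all. Nevertheless, the
Szeg\H{o} kernels are joint eigenvectors of $T_\phi$ and $T_\phi^*$ \emph{modulo a
finite-dimensional space}. The main difficulty is that this space is not obviously a
unitary invariant. We overcome it by using the invertibility of cross Gram matrices of
Szeg\H{o} kernels. In \cite{GPR}, the only obstruction to adjusting
the phases of a family of vectors is the product of their inner products around a
closed loop. Our counterexample involves a similar adjustment, in which there are no loops.

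Theorem \ref{TheoremMain} is proved in Section \ref{SectionProof}, and the same
argument determines the reducing subspaces in Section \ref{SectionReducing}. Section
\ref{SectionCS} treats complex symmetry. In Section \ref{SectionBanded} our results
become explicit tests on the entries of a banded Toeplitz matrix. Section
\ref{SectionEllipse} contains the counterexample, and Section \ref{SectionOpen} lists
some remaining questions.

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

The proof rests on three lemmas. We say that a bounded operator $V$ on $H^2$
\emph{intertwines $\phi$ with $\psi$} if
\begin{equation*}
  VT_\phi = T_\psi V \qquad\text{and}\qquad VT_\phi^* = T_\psi^* V .
\end{equation*}
In this case $V^*$ intertwines $\psi$ with $\phi$. The first lemma says that $V$ sends
kernels to combinations of kernels, up to an error in a fixed finite-dimensional space.

\begin{Lemma}\label{LemmaKernels}
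Let $\phi,\psi\in\Rat$ be finite at $0$ and $\infty$, with $T_\phi$ and $T_\psi$ not
normal. If $V$ intertwines $\phi$ with $\psi$, then there exist a finite-dimensional
space $N \subset H^2$ and a nonempty open set $O \subset \D$ such that
\begin{equation*}
  Vk_a \in N + \spn\{ k_b : b \in \D,\ \psi(b) = \phi(a) \}, \qquad a \in O.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $E = \{w : 1<|w|<\infty\}$ and put
\begin{equation*}
  e_w(z) = \frac{1}{z-w}, \qquad
  \Ee(\lambda) = \spn\{ e_\zeta : \zeta\in E,\ \psi(\zeta) = \lambda\}.
\end{equation*}
The hypotheses also hold for $\phi^\#,\psi^\#$, and
$e_{1/\overline{a}} = -\overline{a}k_a$. It therefore suffices to find $N$ such that
\begin{equation}\label{eq-Goal}
  Ve_w \in N + \Ee(\phi(w))
\end{equation}
for all $w$ in a nonempty open subset of $E$.

Write $T = T_\phi$, $S = T_\psi$, and $d = \max(\deg\phi,\deg\psi)$. Let $\M$ be the
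space of rational functions that vanish at $\infty$ and have all their poles in $E$.
Let $P$ be the set of poles in $E$ of $\phi,\phi^\#,\psi,\psi^\#$, and let $\Pp_j$
consist of the members of $\M$ whose poles lie in $P$ and have order at most $j$.
Finally, let $M_\phi \subset \Pp_d$ consist of the members of $\M$ whose poles are poles
of $\phi$ of at least the same order.

For $x\in\M$, the function $Tx$ is the sum of the principal parts of $\phi x$ at its
poles in $E$. Hence
\begin{equation}\label{eq-Eigen}
  (T-\phi(w))e_w \in M_\phi \quad (w \in E\setminus P), \qquad
  T\Pp_j \subset \Pp_{j+d},
\end{equation}
and likewise for $T^*$, $S$, and $S^*$. Next recall that
\begin{equation}\label{eq-Commutator}
  TT^*-T^*T = H_\phi^*H_\phi - H_{\overline{\phi}}^*H_{\overline{\phi}} .
\end{equation}
By Kronecker's theorem \cite[Ch.~1]{Peller}, the two positive operators on the right
have ranges $M_{\phi^\#}$ and $M_\phi$. Let $D = \ran(TT^*-T^*T)$. Since $V$ intertwines
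the self-commutators of $T$ and $S$,
\begin{equation}\label{eq-D}
  D \subset \Pp_d, \qquad VD \subset \Pp_d .
\end{equation}

Call $\lambda\in\C$ \emph{regular} if it is not a critical value of $\phi$ or $\psi$,
and neither function takes the value $\lambda$ at $\infty$ or at a pole of
$\phi,\phi^\#,\psi,\psi^\#$. Only finitely many values are excluded. For regular
$\lambda$ we claim that
\begin{equation}\label{eq-Poles}
  x \in H^2,\quad (S-\lambda)x \in \Pp_d \qquad\Longrightarrow\qquad
  x \in \Pp_d + \Ee(\lambda).
\end{equation}
Indeed, write $(\psi-\lambda)x = y+g$ with $y\in\Pp_d$ and $g \perp H^2$. Choose a
nonzero polynomial $q$ such that $q\psi$ and $qy$ are polynomials. Then $qg$ belongs to
$H^2$ and its Fourier coefficients vanish from index $\deg q$ on, so $qg$ is a
polynomial. Thus $g$ is rational, has its poles in $\D$, and vanishes at $\infty$. Now
\eqref{eq-Poles} can be read off from $x = (y+g)/(\psi-\lambda)$. The corresponding
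statement holds for $T$.
\medskip

\noindent\textbf{Case 1}: Suppose that $\phi$ and $\phi^\#$ have no common pole in $E$.
Then $M_\phi\cap M_{\phi^\#} = \{0\}$, so a vector annihilated by \eqref{eq-Commutator}
is annihilated by both terms. Hence $D = M_\phi+M_{\phi^\#}$. By \eqref{eq-Eigen} and
\eqref{eq-D} we have $(S-\phi(w))Ve_w\in\Pp_d$. Whenever $\phi(w)$ is regular,
\eqref{eq-Poles} gives \eqref{eq-Goal} with $N=\Pp_d$.
\medskip

\noindent\textbf{Case 2}: Suppose that $p \in E$ is a pole of both $\phi$ and
$\phi^\#$. We begin by counting certain roots.

By L\"uroth's theorem, the field $\C(\phi,\phi^\#)$ has a single generator $u$. This
field is stable under $\#$, so $u^\# = m\circ u$ for a M\"obius map $m$. Thus $u(\T)$ is
an infinite set of fixed points of $t \mapsto \overline{m(t)}$, and so it lies on a
circle. After composing $u$ with a M\"obius map we may assume that
$u(\T) \subset \R\cup\{\infty\}$, that is, $u^\# = u$. Write $\phi = R\circ u$. Then
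$\phi^\# = R^*\circ u$, where $R^*(t) = \overline{R(\overline{t})}$. Since $u$ is a
rational function of $\phi$ and $\phi^\#$, the pair $(R(t),R^*(t))$ determines $t$, for
all but finitely many $t$.

For $t \notin u(\T)$, let $n_+(t)$ and $n_-(t)$ be the numbers of solutions of $u=t$ on
the Riemann sphere outside and inside $\T$, counted with multiplicity. These functions
are locally constant and satisfy $n_+(t) = n_-(\overline{t})$. Put $t_0 = u(p)$. Both
$t_0$ and $\overline{t_0}$ are poles of $R$, so neither belongs to $u(\T)$.

Let $w$ be close to $p$ and outside a suitable finite set, and put
\begin{equation*}
  t = u(w), \qquad \lambda = \phi(w), \qquad \mu = \phi^\#(w).
\end{equation*}
We may assume that $\lambda$ is regular, that
$|\lambda| > \norm{\phi}_\infty + \norm{\psi}_\infty$, and that $(\lambda,\mu)$
determines $t$. Let $z_1,\ldots,z_r$ be the solutions of $\phi = \lambda$ in $\D$, and
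set
\begin{equation*}
  \mathcal{I} = \{ v\in E : \phi(v) = \lambda,\ \phi^\#(v) = \mu\}, \qquad
  \mathcal{J} = \{ j : \phi^\#(z_j) \neq \mu \}.
\end{equation*}
We claim that
\begin{equation}\label{eq-Count}
  |\mathcal{I}| \leq |\mathcal{J}|.
\end{equation}
Since $\mathcal{I} \subset u^{-1}(t)$, we have $|\mathcal{I}| \leq n_+(t)$. It suffices
to find $t' \neq t$ with $R(t') = \lambda$ and $n_-(t') = n_+(t)$. Indeed, then
$R^*(t') \neq \mu$, so the $n_-(t')$ distinct points of $u^{-1}(t')\cap\D$ are all
counted in $\mathcal{J}$.

If $t_0 \neq \overline{t_0}$, take a solution $t'$ near the pole $\overline{t_0}$. Then
$n_-(t') = n_-(\overline{t_0}) = n_+(t_0) = n_+(t)$. If $t_0 = \overline{t_0}$, then
$u(\T)$ is a proper arc of $\R\cup\{\infty\}$. Its complement in the sphere is
connected, so $n_+$ and $n_-$ are constant and equal. Any solution $t' \neq t$ will
then do, and one exists unless $\deg R = 1$. But a M\"obius map with its pole on
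$\R\cup\{\infty\}$ sends this circle to a line, which would make $T$ normal by (A).
This proves \eqref{eq-Count}.

As $|\lambda| > \norm{\phi}_\infty$, the function $\phi$ has exactly $r$ poles
$p_1,\ldots,p_r$ in $\D$, counted with multiplicity. Put
\begin{equation*}
  \phi_- = \prod_{j=1}^r \frac{z-z_j}{z-p_j}, \qquad
  \phi_+ = \frac{\phi-\lambda}{\phi_-}, \qquad
  \beta_j = \Res_{z_j} \frac{1}{\phi_-} \neq 0.
\end{equation*}
Then $(T-\lambda)^{-1} = T_{1/\phi_+}T_{1/\phi_-}$, so for $y \in \M$ we have
\begin{equation}\label{eq-Inverse}
  (T-\lambda)^{-1}y = \frac{y}{\phi-\lambda}
  - \frac{1}{\phi_+}\sum_{j=1}^r \frac{\beta_j\, y(z_j)}{z-z_j}.
\end{equation}
Take $y\in\M$ with $p$ as its only pole and such that $\phi^\# y$ has no pole in $\D$.
Thus $T^*y = \phi^\# y$. By polynomial interpolation, the values $y(z_j)$ can still be
prescribed freely. Consider
\begin{equation*}
  x = T^*(T-\lambda)^{-1}y - (T-\lambda)^{-1}T^*y = (T-\lambda)^{-1}\delta,
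\end{equation*}
where $\delta = (TT^*-T^*T)(T-\lambda)^{-1}y$ belongs to $D$. Applying
\eqref{eq-Inverse} to $y$ and to $\phi^\# y$, we find that
\begin{equation*}
  \Res_v x = \frac{1}{\phi_+'(v)} \sum_{j \in \mathcal{J}}
  \frac{\beta_j\,(\phi^\#(z_j)-\mu)\, y(z_j)}{v-z_j}, \qquad v \in \mathcal{I}.
\end{equation*}
The cross Gram matrix with entries $\inner{e_v,k_{z_j}} = (z_j-v)^{-1}$ is a Cauchy
matrix, so all of its square submatrices are invertible. By \eqref{eq-Count}, we can
choose $y$ so that $x$ has residue $1$ at $w$ and residue $0$ at the other points of
$\mathcal{I}$. It follows from \eqref{eq-D} and \eqref{eq-Poles} that
\begin{gather*}
  x \in e_w + \spn\{ e_v : v \in E\setminus\mathcal{I},\ \phi(v) = \lambda\} + \Pp_d,\\
  Vx = (S-\lambda)^{-1}V\delta \in \Ee(\lambda) + \Pp_d .
\end{gather*}

Finally, choose a polynomial $Q$ of degree less than $d$ with $Q(\mu) = 1$ and
$Q(\phi^\#(v)) = 0$ for each $v \in E \setminus \mathcal{I}$ with $\phi(v) = \lambda$.
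By \eqref{eq-Eigen} for $T^*$ and $S^*$,
\begin{equation*}
  Q(T^*)x \in e_w + \Pp_{d^2}, \qquad
  VQ(T^*)x = Q(S^*)Vx \in \Ee(\lambda) + \Pp_{d^2}.
\end{equation*}
This gives \eqref{eq-Goal} with $N = \Pp_{d^2} + V\Pp_{d^2}$, which does not depend on
$w$.
\end{proof}

We now pass from kernels to points. Given nonconstant $\phi,\psi \in \Rat$, fix a finite
subset $C$ of the sphere that contains $\infty$, $\phi(\infty)$, $\psi(\infty)$, and the
critical values of both functions. Let $\Omega_\phi = \D\setminus\phi^{-1}(C)$ and
$\Omega_\psi = \D\setminus\psi^{-1}(C)$. For $a\in\Omega_\phi$ and $\psi(b) = \phi(a)$,
write $a \tie b$ if, for every path $\gamma$ in $\Omega_\phi$ starting at $a$, the lift
of $\phi\circ\gamma$ under $\psi$ that starts at $b$ stays in $\D$. In particular, $b$
then belongs to $\Omega_\psi$. The same notation is used for the pairs $(\psi,\phi)$,
$(\phi,\phi)$, and $(\psi,\psi)$.

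Two properties are immediate. First, $a\tie b$ and $b\tie c$ imply $a\tie c$. Second,
the relation $a \tie b$ persists as $a$ and $b$ move along a path and its lift. Since
$\Omega_\phi$ is connected, the number of points $b$ with $a\tie b$ is independent of
$a$. Locally, these points are univalent holomorphic functions of $a$.

\begin{Lemma}\label{LemmaContinue}
Under the hypotheses of Lemma \ref{LemmaKernels}, the set $O$ can be chosen in
$\Omega_\phi$ so that
\begin{equation}\label{eq-Tied}
  Vk_a \in N + \spn\{ k_b : a \tie b\}, \qquad a \in O.
\end{equation}
If $V \neq 0$, then for each $a\in\Omega_\phi$ there is a point $b$ with $a \tie b$.
\end{Lemma}

\begin{proof}
Shrink $O$ to a disk in $\Omega_\phi$ on which the solutions $b$ of $\psi(b) = \phi(a)$
are holomorphic functions of $a$ that avoid $\T$. Let $h_1,\ldots,h_l$ be those with
values in $\D$. The rational functions in $N$ have their poles in a finite set. After
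shrinking $O$ again, we may therefore assume that $k_{h_1(a)},\ldots,k_{h_l(a)}$ are
linearly independent modulo $N$ for $a \in O$. Define $c_j(a)$ by
\begin{equation}\label{eq-Coefficients}
  Vk_a - \sum_{j=1}^l \overline{c_j(a)}\, k_{h_j(a)} \in N .
\end{equation}
Let $\mathcal{Q}$ be the space of polynomials orthogonal to $N$. Then
\begin{equation}\label{eq-Composition}
  (V^*q)(a) = \sum_{j=1}^l c_j(a)\, q(h_j(a)), \qquad q \in \mathcal{Q}.
\end{equation}

The inner product of $H^2$ extends to a pairing of polynomials with formal power
series. Because $N$ has finite dimension, a formal power series annihilated by
$\mathcal{Q}$ belongs to $N$. Hence there are $q_1,\ldots,q_l\in\mathcal{Q}$ for which
$\det [q_i(h_j(a))]$ is nonzero at the center of $O$, and we may assume that it is
nonzero throughout $O$. By Cramer's rule the $c_j$ are holomorphic on $O$. Moreover, they
continue meromorphically, together with the $h_j$, along every path in $\Omega_\phi$.
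The identities \eqref{eq-Composition} persist under this continuation. Thus
\eqref{eq-Coefficients} also persists, as a statement about formal power series, away
from the poles of the $c_j$.

It follows that $\sum_j \overline{c_j(a)}\,k_{h_j(a)}$ belongs to $H^2$ for $a$ near the
end of the path and outside a discrete set. The points $h_j(a)$ are distinct, so
$|h_j(a)|<1$ whenever $c_j(a) \neq 0$. If $c_j$ is not identically zero, the maximum
principle now gives $|h_j|<1$ at the end of the path. Since the path was arbitrary,
$a\tie h_j(a)$ for every such $j$. This proves \eqref{eq-Tied}.

If $a \tie b$ never holds, then $V$ maps the dense subspace $\spn\{k_a : a \in O\}$ into
$N$. Then $\ran V^*$ is a finite-dimensional reducing subspace for $T_\phi$, and $V=0$
by (B).
\end{proof}

The last lemma adapts a construction from the study of commutants of analytic Toeplitz
operators \cite{Thomson,Cowen78}.

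\begin{Lemma}\label{LemmaPrimitive}
If $\phi$ is primitive and $a \tie b$ for the pair $(\phi,\phi)$, then $a=b$.
\end{Lemma}

\begin{proof}
Let $[a] = \{b : a\tie b\}$, and let $n$ be the common cardinality of these sets. Clearly
$a\in[a]$. If $b\in[a]$, then $[b]\subset[a]$ by transitivity, and so $[b]=[a]$. Fix
$a_0\in\Omega_\phi$ and define
\begin{equation*}
  B(a) = \prod_{b\in[a]} \frac{b-a_0}{1-\overline{a_0}b}.
\end{equation*}
This function is bounded and holomorphic on $\Omega_\phi$, so it extends to $\D$.

The function $b \mapsto \max\{|c| : c\in[b]\}$ is continuous, subharmonic, and less than
$1$ on $\Omega_\phi$. Since $\D\setminus\Omega_\phi$ is finite, the maximum principle
shows that it is bounded away from $1$ on $\Omega_\phi \cap \{|b| \leq \rho\}$ for each
$\rho<1$. As $b\in[a]$ implies $a\in[b]$, all points of $[a]$ tend to $\T$ when $a$ does.
Hence $B$ is a finite Blaschke product.

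The zeros of $B$ in $\Omega_\phi$ are the $n$ points of $[a_0]$, and they are simple.
There are no other zeros. Indeed, as $a$ approaches $\phi^{-1}(C)$, so does each point of
$[a]$, whereas $a_0\notin\phi^{-1}(C)$. Thus $\deg B=n$, and each $[a]$ is a full fiber
of $B$. Since $\phi$ is constant on these fibers, $\phi=\chi\circ B$ for the rational
function $\chi(t) = \frac{1}{n}\sum_{B(z)=t}\phi(z)$. Primitivity forces $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
$(\Leftarrow)$ This follows from (C).
\medskip

\noindent$(\Rightarrow)$ Write $\phi=\chi_1\circ B_1$ and $\psi=\chi_2\circ B_2$ with
$\chi_1,\chi_2$ primitive. Replacing $\chi_i$ and $B_i$ by $\chi_i\circ g$ and
$g^{-1}\circ B_i$ for a suitable automorphism $g$ of $\D$, we may assume that $\chi_i$
is finite at $0$ and $\infty$. By (C), there is a unitary operator that carries the
direct sum of $\deg B_1$ copies of $T_{\chi_1}$ to the direct sum of $\deg B_2$ copies
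of $T_{\chi_2}$. In particular, neither $T_{\chi_1}$ nor $T_{\chi_2}$ is normal. Some
block $V$ of this unitary is nonzero, and $V$ intertwines $\chi_1$ with $\chi_2$.

Apply Lemma \ref{LemmaContinue} to $V$ and to $V^*$. Each $a\in\Omega_{\chi_1}$ satisfies
$a\tie b$ for some $b\in\Omega_{\chi_2}$, and each $b\in\Omega_{\chi_2}$ satisfies
$b\tie a'$ for some $a'\in\Omega_{\chi_1}$. By Lemma \ref{LemmaPrimitive}, a chain
$a\tie b\tie a'$ forces $a'=a$, and a chain $b\tie a\tie b'$ forces $b'=b$. The two
relations are therefore the graphs of mutually inverse holomorphic maps between
$\Omega_{\chi_1}$ and $\Omega_{\chi_2}$. These maps are bounded, so they extend to
mutually inverse self-maps of $\D$. We obtain an automorphism $h$ with
$\chi_1=\chi_2\circ h$.

In particular, $T_{\chi_1}\cong T_{\chi_2}$. The self-commutator of this operator has
finite nonzero rank. Comparing the ranks of the self-commutators of $T_\phi$ and
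$T_\psi$ gives $\deg B_1=\deg B_2$. Finally, \eqref{eq-Main} holds with $\chi=\chi_2$ and
with $h\circ B_1$ in place of $B_1$.
\end{proof}

\section{Reducing subspaces}\label{SectionReducing}

For analytic rational symbols, the next result is contained in \cite{Thomson}.

\begin{Corollary}\label{CorollaryReducing}
Let $\phi\in\Rat$ with $T_\phi$ not normal, and write $\phi=\chi\circ B$ with $\chi$
primitive and $\deg B=n$. Then $T_\chi$ is irreducible, and the algebra of operators
commuting with $T_\phi$ and $T_\phi^*$ is isomorphic to ${\bf M}_n(\C)$.
\end{Corollary}

\begin{proof}
By (C), it is enough to prove the first statement, and we may assume that $\chi$ is
finite at $0$ and $\infty$. Let $V$ be an orthogonal projection commuting with $T_\chi$.
Lemmas \ref{LemmaContinue} and \ref{LemmaPrimitive} provide scalars $c(a)$ such that
$Vk_a-c(a)k_a\in N$ for $a\in O$. Since $V^2=V$, we get
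\begin{equation*}
  c(a)(1-c(a))\,k_a \in N+VN .
\end{equation*}
A finite-dimensional space contains only finitely many kernels. Hence $c$ takes one of
the values $0,1$ on an uncountable set, and the corresponding kernels span a dense
subspace. Thus $V$ or $I-V$ has finite rank, and it vanishes by (B).
\end{proof}

\section{Complex symmetry}\label{SectionCS}

The transpose of $T_\phi$ in the basis $1,z,z^2,\ldots$ is $T_{\widetilde{\phi}}$, where
$\widetilde{\phi}(z)=\phi(1/z)$. We call a symbol \emph{symmetric} if
$\widetilde{\phi}=\phi$, so that its Toeplitz matrix is symmetric. Normal operators are
always complex symmetric \cite{GP}. The following theorem therefore answers the question
of Guo and Zhu for every rational symbol.

\begin{Theorem}\label{TheoremCS}
If $\phi\in\Rat$ and $T_\phi$ is not normal, then the following are equivalent:
\begin{enumerate}
\item[(i)] $T_\phi$ is complex symmetric,
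\item[(ii)] $T_\phi$ is unitarily equivalent to its transpose,
\item[(iii)] $\phi=\chi\circ B$ for a symmetric $\chi\in\Rat$ and a finite Blaschke
product $B$,
\item[(iv)] $T_\phi\cong T_\psi$ for some symmetric $\psi\in L^\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(iii) $\Rightarrow$ (iv). By (C), we may take $\psi(z)=\chi(z^n)$ with $n=\deg B$.
\medskip

\noindent(iv) $\Rightarrow$ (i) $\Rightarrow$ (ii). The first implication is clear. The
second holds because the transposes of an operator in different orthonormal bases are
unitarily equivalent.
\medskip

\noindent(ii) $\Rightarrow$ (iii). Write $\phi=\chi\circ B$ with $\chi$ primitive. Then
$\widetilde{\phi}=\widetilde{\chi}\circ B_*$, where $B_*(z)=1/B(1/z)$ is again a Blaschke
product. The same formula shows that $\widetilde{\chi}$ is primitive. By Theorem
\ref{TheoremMain}, we have $\chi=\widetilde{\chi}\circ h$ for an automorphism $h$ of
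$\D$. In other words, $\chi=\chi\circ\sigma$ with $\sigma=1/h$.

The map $\sigma\circ\sigma$ is an automorphism of $\D$ that leaves $\chi$ invariant, so
$a\tie\sigma(\sigma(a))$ for $a \in \Omega_\chi$. By Lemma \ref{LemmaPrimitive},
$\sigma$ is an involution. It reverses the orientation of $\T$ and hence has two fixed
points there. Let $g$ be an automorphism of $\D$ that sends $\pm1$ to these points. Then
$g^{-1}\circ\sigma\circ g$ is a nontrivial M\"obius involution fixing $\pm1$, so it is
$z\mapsto 1/z$. Thus $\chi\circ g$ is symmetric and
$\phi=(\chi\circ g)\circ(g^{-1}\circ B)$.
\end{proof}

\section{The banded case}\label{SectionBanded}

For trigonometric polynomials the Blaschke products can be eliminated, leaving conditions
that can be checked by inspection.

\begin{Corollary}\label{CorollaryBanded}
Let $\phi$ and $\psi$ be trigonometric polynomials with $T_\phi$ not normal. Then
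$T_\phi\cong T_\psi$ if and only if $\psi(z)=\phi(\eta z)$ for some $\eta\in\T$.
\end{Corollary}

\begin{proof}
Sufficiency follows by conjugating with a diagonal unitary. For necessity, take
$\chi,B_1,B_2$ as in \eqref{eq-Main} and let $t$ be a pole of $\chi$. Every point of
$B_i^{-1}(t)$ is a pole of a trigonometric polynomial. If $|t|<1$, it follows that
$B_i^{-1}(t)=\{0\}$. Otherwise $B_i^{-1}(t)=\{\infty\}$, and so
$B_i^{-1}(1/\overline{t})=\{0\}$. In either case there is an automorphism $g$ of $\D$
such that $g\circ B_i=c_iz^n$ with $|c_i|=1$ for $i=1,2$. Hence $B_2(z)=B_1(\eta z)$
whenever $\eta^n=c_2/c_1$.
\end{proof}

Condition \eqref{eq-KoLee} below is the one found by Ko and Lee \cite{KoLee} for their
family of conjugations. It turns out that other conjugations yield no further nonnormal
examples.

\begin{Corollary}\label{CorollaryKoLee}
If $\phi$ is a trigonometric polynomial, then $T_\phi$ is complex symmetric if and only
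if it is normal or there exists $\eta\in\T$ such that
\begin{equation}\label{eq-KoLee}
  \widehat{\phi}(-n)=\eta^n\,\widehat{\phi}(n), \qquad n \geq 1.
\end{equation}
\end{Corollary}

\begin{proof}
Condition \eqref{eq-KoLee} says that $\widetilde{\phi}(z)=\phi(\eta z)$. Now apply
Corollary \ref{CorollaryBanded} and the equivalence (i) $\Leftrightarrow$ (ii) of Theorem
\ref{TheoremCS}.
\end{proof}

\begin{Example}\label{ExampleParabola}
The function $u=z+\overline{z}+i(z^2-\overline{z}^2)$ is real on $\T$. The symbol
$\phi=u+iu^2$ runs back and forth along an arc of a parabola, so it satisfies Noor's
winding condition \cite{Noor}. If \eqref{eq-KoLee} held for $\phi$, it would hold for
the real part $u$. Taking $n=1$ gives $\eta=1$, and taking $n=2$ gives $-i=i$. Thus
$T_\phi$ is not complex symmetric.
\end{Example}

\section{A real analytic counterexample}\label{SectionEllipse}

We now show that Theorem \ref{TheoremCS} fails just beyond the rational symbols. The
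symbol will again have the form $u+iu^2$.

\begin{Theorem}\label{TheoremEllipse}
There is a real analytic function $\phi:\T\to\C$ such that $T_\phi$ is complex symmetric
and not normal, but $T_\phi$ is not unitarily equivalent to any Toeplitz operator with a
symmetric symbol in $L^\infty$. In particular, $\phi$ is not of the form
$\chi\circ\Theta$ with $\chi\in L^\infty$ symmetric and $\Theta$ inner.
\end{Theorem}

We use the weighted shift discovered by Cowen and Long \cite{CowenLong}. Put
$\alpha=\frac13$, and let $f$ map $\D$ conformally onto the interior of the ellipse
$\{s-\alpha\overline{s}:|s|=1\}$. Then $f$ extends analytically across $\T$. On $\T$ we
have $f=\zeta-\alpha\overline{\zeta}$, where
\begin{equation*}
  \zeta=\frac{f+\alpha\overline{f}}{1-\alpha^2}
\end{equation*}
is a real analytic, orientation-preserving homeomorphism of $\T$. Let $X=T_f$ and
$W=T_\zeta$. The following lemma is due to Cowen and Long. We include a proof because
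the exact weights matter.

\begin{Lemma}\label{LemmaShift}
There is an orthonormal basis $\xi_0,\xi_1,\ldots$ of $H^2$ such that
\begin{equation*}
  W\xi_n=\sqrt{1-\alpha^{2n+2}}\;\xi_{n+1}, \qquad
  (X^*X-XX^*)\xi_n=(1-\alpha^2)^2\alpha^{2n}\xi_n .
\end{equation*}
\end{Lemma}

\begin{proof}
Let $K=X^*X-XX^*$. The identity $|f+\alpha\overline{f}|^2=(1-\alpha^2)^2$ on $\T$ gives
\begin{equation*}
  (1+\alpha^2)X^*X+\alpha(X^2+X^{*2})=(1-\alpha^2)^2I.
\end{equation*}
Since $(1-\alpha^2)W=X+\alpha X^*$, it follows that
\begin{equation}\label{eq-Defects}
  (1-\alpha^2)^2(I-WW^*)=K, \qquad I-W^*W=\alpha^2(I-WW^*).
\end{equation}
In particular, $W$ is bounded below. Its index is $-1$, so $\ker W^*$ is spanned by a
unit vector $\xi_0$. If $\xi_n$ is a unit vector with
$(I-WW^*)\xi_n=\alpha^{2n}\xi_n$, then $W^*W\xi_n=(1-\alpha^{2n+2})\xi_n$. Hence
$\xi_{n+1}=W\xi_n/\sqrt{1-\alpha^{2n+2}}$ is a unit vector with
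$(I-WW^*)\xi_{n+1}=\alpha^{2n+2}\xi_{n+1}$. The resulting vectors are orthonormal and
satisfy the required identities.

Their orthogonal complement $L$ reduces $W$, and $W$ is invertible on $L$. Thus
$I-W^*W$ and $I-WW^*$ have the same norm on $L$, and \eqref{eq-Defects} shows that $W$ is
unitary on $L$. Since $|\zeta|=1$, this means that $L$ is invariant under multiplication
by $\zeta$ and by $\overline{\zeta}$. By the Stone--Weierstrass theorem, $L$ is invariant
under multiplication by $\overline{z}$, and so $L=\{0\}$.
\end{proof}

We also need Rosenblum's multiplicity theorem \cite{Rosenblum}. If $v\in L^\infty$ is
real and nonconstant, then $T_v$ is absolutely continuous, and its spectrum is the convex
hull of the essential range of $v$. For almost every $\lambda$ in the spectrum, the
multiplicity at $\lambda$ is the number of arcs that make up $\{v<\lambda\}$ modulo null
sets. It is infinite if this set is not a finite union of arcs.

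\begin{proof}[Proof of Theorem \ref{TheoremEllipse}]
Choose $\tau\in\T$ with $|\tau+\alpha\overline{\tau}|=1$, which is possible because
$1-\alpha<1<1+\alpha$. Put $c=(\tau+\alpha\overline{\tau})/(1-\alpha^2)$ and
\begin{equation*}
  u=\tau\zeta+\overline{\tau\zeta}=cf+\overline{cf}, \qquad \phi=u+iu^2 .
\end{equation*}
By (A), $T_\phi$ is not normal. Let $J=T_u=\tau W+\overline{\tau}W^*$. By Lemma
\ref{LemmaShift},
\begin{equation*}
  \Delta:=T_{u^2}-T_u^2=|c|^2(X^*X-XX^*)=\diag(1,\alpha^2,\alpha^4,\ldots)
\end{equation*}
in the basis $(\xi_n)$. The off-diagonal entries of $J$ and $\Delta$ join each basis
vector only to its neighbors, so their phases can be removed. Indeed, in the basis
$(\tau^n\xi_n)$ the operator $J$ is a Jacobi matrix with positive off-diagonal entries,
and $\Delta$ is unchanged. Hence $T_\phi=J+i(J^2+\Delta)$ has a symmetric matrix in this
basis. Note also that $J$ has simple spectrum equal to $[-2,2]$.

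Suppose that $T_\phi\cong T_{v+ig}$, where $v,g\in L^\infty$ are real and symmetric.
Taking real and imaginary parts gives
\begin{equation*}
  T_v\cong J, \qquad T_{g-v^2}+H_v^*H_v=T_g-T_v^2\cong\Delta .
\end{equation*}
If $A$ is compact, then $T_z^{*n}AT_z^n\to0$ strongly. The same is true of
$A=H_v^*H_v$, whereas this operation fixes every Toeplitz operator. Thus $g=v^2$ and
$H_v^*H_v\cong\Delta$.

Since $v$ is real and symmetric, the matrix of $H_v$ is the real symmetric matrix
$\Gamma=[\widehat{v}(j+k+1)]_{j,k\geq0}$, and $\Gamma^2\cong\Delta$. The eigenvalues of
$\Gamma$ are therefore $\epsilon_n\alpha^n$ for $n\geq0$ and some signs
$\epsilon_n=\pm1$. In particular, $\Gamma$ is of trace class. Its diagonal and its first
superdiagonal are then absolutely summable, so $v$ may be taken to be continuous, and
\begin{equation}\label{eq-Trace}
  v(1)-v(-1)=4\sum_{j\geq0}\widehat{v}(2j+1)=4\tr\Gamma
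  =4\sum_{n\geq0}\epsilon_n3^{-n}.
\end{equation}

On the other hand, $T_v$ has simple spectrum $[-2,2]$, so $|v|\leq2$. For almost every
$\lambda\in(-2,2)$, Rosenblum's theorem shows that $\{v<\lambda\}$ is a proper arc modulo
null sets. By symmetry, this arc is centered at $1$ or at $-1$, and so $\lambda$ lies
between $v(1)$ and $v(-1)$. Hence $|v(1)-v(-1)|=4$. By \eqref{eq-Trace}, the sum
$\sum_{n\geq1}\epsilon_n3^{-n}$ must be $0$ or $\pm2$. This is impossible, since its
modulus lies in $[\frac16,\frac12]$.

Finally, suppose that $\phi=\chi\circ\Theta$ with $\chi$ symmetric and $\Theta$ inner.
Let $\Theta_0$ be $z^n$ if $\Theta$ has finite degree $n$, and $\exp\frac{z+1}{z-1}$
otherwise. Then $\chi\circ\Theta_0$ is symmetric, and $T_\phi\cong T_{\chi\circ\Theta_0}$
by (C). This contradicts what we have just proved.
\end{proof}

\section{Open problems}\label{SectionOpen}

Theorem \ref{TheoremEllipse} shows that a general solution of the problem of Guo and Zhu
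must allow for symmetries that do not come from M\"obius maps or inner functions. The
ellipse is the only source of these that we know.

\begin{Question}
Which nonnormal Toeplitz operators with real analytic symbols are complex symmetric? Do
all those that fail condition (iv) of Theorem \ref{TheoremCS} arise from the conformal
map onto an ellipse?
\end{Question}

Our example does not affect the equivalence of (i) and (ii) in Theorem \ref{TheoremCS}.

\begin{Question}
If $\phi\in L^\infty$ and $T_\phi$ is unitarily equivalent to its transpose, must
$T_\phi$ be complex symmetric?
\end{Question}

In Theorem \ref{TheoremMain} both symbols are assumed to be rational. It would be
interesting to know whether one of these assumptions is redundant.

\begin{Question}
Suppose that $\phi\in\Rat$, that $T_\phi$ is not normal, and that $T_\psi\cong T_\phi$ for
some $\psi\in L^\infty$. Must $\psi$ be rational?
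\end{Question}

\end{document}
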